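\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\prob}{\mathbb{P}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\Wass}{\mathcal{W}}

\begin{document}
\title{A short proof of quantitative convergence\\ for exposure to food contaminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouguet obtained explicit exponential rates of convergence, in total variation and in Wasserstein distance, for a piecewise-deterministic Markov model of dietary contamination. We give a short proof of his theorem. A bounded martingale shows that two renewal processes with the same non-decreasing hazard rate can be made to meet in mean time at most $2m^3/\sigma^2$, where $m$ and $\sigma^2$ are the mean and variance of the inter-arrival law. Both distances are then controlled by one geometric series.
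\end{abstract}

\section{Introduction}
This note concerns a piecewise-deterministic Markov process (PDMP) introduced by Bertail, Cl\'emen\c{c}on and Tressou \cite{BCT08} to describe how a food contaminant accumulates in the body. They established its geometric ergodicity, and Bouguet \cite{Bou15} made the rates explicit. His proof couples the intake times by repeated attempts, with a different scheme for each of three types of hazard rate. It then analyses a defective renewal equation, and joins the estimates by cutting the time interval into three parts. We keep his coupling of the intake times, but replace the three schemes by one martingale, and the renewal equation by a geometric series. The time interval does not need to be cut.

Let us describe the model. Let $U$, $\Delta T$ and $\Theta$ be independent positive random variables with laws $F$, $G$ and $H$, where $F$ and $H$ have finite means. They stand for the size of an intake, the time between two intakes and the elimination rate. Write $\zeta$ for the hazard rate of $G$, so that
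\[\bar G(a):=\prob(\Delta T>a)=\exp\left(-\int_0^a\zeta(s)ds\right).\]
The process is $Y_t=(X_t,\Theta_t,A_t)\in\R_+^3$, where $X_t$ is the amount of contaminant, $\Theta_t$ the current elimination rate, and $A_t$ the age, that is, the time since the last intake. Intakes occur at rate $\zeta(A_t)$. Each of them adds a new copy of $U$ to $X$, draws a new elimination rate from $H$, and resets the age. In between, $\partial_tX_t=-\Theta_tX_t$. The semigroup $(P_t)$ of $Y$ thus has generator
\begin{equation}\label{gen}
\mathcal L\varphi(x,\theta,a)=(\partial_a-\theta x\partial_x)\varphi(x,\theta,a)+\zeta(a)\,\E\big[\varphi(x+U,\Theta,0)-\varphi(x,\theta,a)\big].
\end{equation}
Ages are taken in $[0,d)$, where $d=\sup\{a:\bar G(a)>0\}$. (A larger initial age triggers an intake at once, which only changes the initial law.)

The assumptions are those of \cite{Bou15}, namely (H1)--(H3) and at least one of (H4a), (H4b):
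\begin{align}
&F\text{ has a density }f.\tag{H1}\\
&G\text{ has a density }g.\tag{H2}\\
&\zeta\text{ is non-decreasing and not identically zero.}\tag{H3}\\
&\eta(x):=\tfrac12\textstyle\int_\R|f(u)-f(u-x)|du\text{ is H\"older on }[0,1].\tag{H4a}\\
&f\text{ is H\"older on }\R_+\text{, and }x^qf(x)\to0\text{ as }x\to\infty\text{ for some }q>2.\tag{H4b}
\end{align}
By (H3), $G$ has an exponential moment. Let $m$ be its mean and $\sigma^2>0$ its variance.

Three exponents govern the convergence. The first is $h\in(0,1]$ such that $\eta(x)\leq Kx^h$ on $\R_+$; it is given by Lemma~\ref{holder}. The second measures the elimination: for $p\in(0,1]$,
\[\psi_p(v)=\E\big[\e^{(v-p\Theta)\Delta T}\big],\qquad w_p=\sup\{v:\psi_p(v)<1\}.\]
The third is the tail exponent of the first simultaneous intake $\tau$ of two copies of $Y$, coupled as in Section~\ref{construction} and started from ages $a$ and $\tilde a$:
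\[\kappa(v)=\sup_{a,\tilde a}\E_{a,\tilde a}[\e^{v\tau}],\qquad\gamma=\sup\{v:\kappa(v)<\infty\}.\]

\begin{Thm}\label{main}
We have $\gamma\geq\sigma^2/(2m^3)$ and $w_p\geq pw_1>0$. Let $\mu_0,\tilde\mu_0$ be the laws of $Y_0,\tilde Y_0$.
\begin{enumerate}[(i)]
\item If $\E[X_0+\tilde X_0]<\infty$ and $0<v<\min(\gamma,w_h)$, there is $C>0$ such that, for all $t>0$,
\[\|\mu_0P_t-\tilde\mu_0P_t\|_{TV}\leq C\e^{-vt}.\]
\item If $\mu_0,\tilde\mu_0$ have finite first moments and $0<v<\min(\gamma,w_1)$, there is $C>0$ such that, for all $t>0$,
\[\Wass_1(\mu_0P_t,\tilde\mu_0P_t)\leq C\e^{-vt}.\]
\end{enumerate}
\end{Thm}

This contains Theorem~1.1 of \cite{Bou15}, which is the following statement.

\begin{Coro}\label{original}
Let $v_1,v_2,v_3,v_4$ be any positive numbers with $v_1\leq\gamma$, $v_2\leq w_1$ and $v_4\leq w_h$; for instance, take $v_1=\sigma^2/(2m^3)$. There are $C_1,\dots,C_4>0$ such that, for all $0<\alpha<\beta<1$ and $t>0$,
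\begin{align}
\|\mu_0P_t-\tilde\mu_0P_t\|_{TV}&\leq1-\big(1-C_1\e^{-v_1\alpha t}\big)\big(1-C_2\e^{-v_2(\beta-\alpha)t}\big)\notag\\
&\qquad\quad\times\big(1-C_3\e^{-v_3(1-\beta)t}\big)\big(1-C_4\e^{-v_4(\beta-\alpha)t}\big),\label{origTV}\\
\Wass_1(\mu_0P_t,\tilde\mu_0P_t)&\leq C_1\e^{-v_1\alpha t}+C_2\e^{-v_2(1-\alpha)t},\label{origW}
\end{align}
under the moment conditions of Theorem~\ref{main}\,(i) and (ii) respectively.
\end{Coro}

\begin{Rem}[The rates]
The corollary allows the rates used in \cite{Bou15}. There, $v_1$ is a tail exponent of the same coalescence time, so $v_1\leq\gamma$ (see Remark~\ref{same}), while $v_2\leq w_1$ and $v_4\leq hw_1\leq w_h$. Our closed-form lower bound on $\gamma$ is not claimed to be the better one for every $G$, which is why the results are stated with $\gamma$ itself. It does apply to every $G$, including the laws with narrow support that are set aside in \cite[Remark~2.5]{Bou15}, and its order is optimal (Section~\ref{examples}).
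\end{Rem}

\begin{Rem}[The moment conditions]
These are implicit in \cite{Bou15}, whose constants contain $\E[X_0+\tilde X_0]$, and the statement is false without such conditions. For example, if the elimination rate is always $1$, then $X_t\geq X_0\e^{-t}$. Taking $\tilde\mu_0$ to be a Dirac mass, the Wasserstein distance is infinite when $\E[X_0]=\infty$, and the total variation decays no faster than $1/t$ when $\prob(\log X_0>s)=1/s$ for large $s$. Likewise, when $\zeta$ is constant, an infinite mean of $\Theta_0$ or $A_0$ persists at all times.
\end{Rem}

Section~\ref{estimates} builds the coupling and treats in turn the ages, the contraction and the total variation. Section~\ref{results} deduces the two statements above and looks at exponential and gamma inter-intake times.

\section{Explicit estimates for the coupling}\label{estimates}
The coupling is the one of \cite{Bou15}, written with a Poisson measure as in Lindvall \cite{Lin86}. Contracting first and then using one smooth jump is the one-shot method of \cite{RR02,MS10}, applied to PDMPs in \cite{BCGMZ13,Bou15}. The step we have not found elsewhere is Proposition~\ref{mean}, although its ingredients are known. The martingale is the difference of two age-based versions of the one in \cite{DM19}, the identity \eqref{variance} can be found in \cite{Wry14}, and bounding a coupling time by a quadratic variation is a familiar device (see \cite{LRS01}). For explicit bounds without monotonicity of $\zeta$, obtained by repeated coupling attempts, see \cite{BCF15}. No result of these papers is assumed below.

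We write $\|\mu-\tilde\mu\|_{TV}=\sup_\Gamma|\mu(\Gamma)-\tilde\mu(\Gamma)|$, the supremum being over Borel sets. The distance $\Wass_1(\mu,\tilde\mu)$ is the infimum of $\E|Z-\tilde Z|$ over $Z\sim\mu$ and $\tilde Z\sim\tilde\mu$, where $|\cdot|$ is the $\ell^1$ norm.

\subsection{Construction and heuristics}\label{construction}
Take, independently of each other and of $(Y_0,\tilde Y_0)$, a Poisson measure $\Pi$ on $(0,\infty)^2$ with Lebesgue intensity and an i.i.d.\ sequence $(U_k,\theta_k)_{k\geq1}$ with law $F\otimes H$. The process $Y$ has an intake at time $s$ when $\Pi$ has an atom $(s,z)$ with $z\leq\zeta(A_{s-})$, and $\tilde Y$ follows the same rule with $\tilde A$. Let $S_1<S_2<\cdots$ be the times at which at least one of them has an intake. A process having an intake at $S_k$ uses the size $U_k$ and the new rate $\theta_k$. The intake times do not depend on these marks, so each process has generator \eqref{gen}.

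Let $T_n$ be the $n$th intake time of $Y$, let $\Delta T_n=T_n-T_{n-1}$ for $n\geq2$, and let $N_t$ count the intakes of $Y$ in $(0,t]$. Tildes refer to $\tilde Y$. Let $(\mathcal F_t)$ be the filtration generated by the initial values and $\Pi$. By the standard properties of Poisson measures, $(A,\tilde A)$ is strong Markov, $N_t-\int_0^t\zeta(A_s)ds$ is a martingale, and $\Delta T_n$ has law $G$ and is independent of $\mathcal F_{T_{n-1}}$.

Let $\tau$ be the first common intake. From then on, the two processes share their age, their elimination rate and their intakes. Call the intakes before $\tau$ \emph{lone}, and let $L$ be their number, so that
\[\tau=S_{L+1},\qquad L=N_\tau+\tilde N_\tau-2\]
(with $L=N_\tau=\tilde N_\tau=\infty$ if $\tau=\infty$). Since $\zeta$ is non-decreasing, only the older process can have a lone intake, and it then becomes the younger. The lone intakes therefore alternate, and this confines the expected lag between the two processes to $[0,m]$. That lag is a martingale, and a lone intake contributes about $\sigma^2$ to its quadratic variation. So one expects $L$ to be at most of order $m^2/\sigma^2$.

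\subsection{Coalescence of the ages}

\begin{Prop}\label{mean}
For all initial ages $a,\tilde a$,
\[\E[L]\leq\ell:=\frac{3m^2}{\sigma^2},\qquad\E[\tau]\leq B:=\frac{2m^3}{\sigma^2}.\]
\end{Prop}

\begin{proof}
For $x\in[0,d)$, consider the mean residual time
\[r(x)=\frac1{\bar G(x)}\int_x^\infty\bar G(s)ds=\int_0^\infty\exp\left(-\int_x^{x+s}\zeta(u)du\right)ds.\]
By the second expression, $r$ is non-increasing and $0\leq r\leq r(0)=m$. By the first, $r$ is locally absolutely continuous with $r'=\zeta r-1$, whence $(\bar Gr^2)'=gr^2-2\bar Gr$. Integrate this over $[0,d)$ and use $2\int\bar Gr=2\int s\bar G(s)ds=\E[\Delta T^2]$ to get
\begin{equation}\label{variance}
\E\big[r(\Delta T)^2\big]=\sigma^2.
\end{equation}
In particular, $\sigma\leq m$.

By symmetry, assume $a\geq\tilde a$, and set
\[M_t=m(N_t-\tilde N_t)-r(A_t)+r(\tilde A_t).\]
The process $mN_t-r(A_t)$ jumps by $r(A_{t-})$ at an intake of $Y$, and has derivative $1-\zeta(A_t)r(A_t)$ between intakes. Hence
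\[dM_t=r(A_{t-})\big(dN_t-\zeta(A_t)dt\big)-r(\tilde A_{t-})\big(d\tilde N_t-\zeta(\tilde A_t)dt\big),\]
and $M$ is a martingale. At every time, one of the following holds:
\[N_t=\tilde N_t\text{ and }A_t\geq\tilde A_t,\qquad\text{or}\qquad N_t=\tilde N_t+1\text{ and }A_t\leq\tilde A_t.\]
Indeed, the first holds at time $0$, a lone intake exchanges the two, and a common intake preserves each. In both cases $0\leq M_t\leq m$, by the monotonicity of $r$. Therefore
\[\E\Big[\sum_{s>0}(M_s-M_{s-})^2\Big]\leq\sup_t\E[M_t^2]\leq\sup_t\E[mM_t]=mM_0.\]

For $2\leq n<N_\tau$, the intake at $T_n$ is lone and $M$ jumps by $r(\Delta T_n)$. The same holds for $\tilde Y$, with the opposite sign. Bounding by $m^2$ each of the two terms that correspond to the intake at $\tau$, we obtain
\[\E\Big[\sum_{n=2}^{N_\tau}r(\Delta T_n)^2+\sum_{n=2}^{\tilde N_\tau}r(\Delta\tilde T_n)^2\Big]\leq mM_0+2m^2.\]
The event $\{N_\tau\geq n\}=\{\tau>T_{n-1}\}$ belongs to $\mathcal F_{T_{n-1}}$, so it is independent of $\Delta T_n$, and likewise for $\tilde Y$. Summing term by term (Wald's identity, which for non-negative terms needs no finiteness assumption) and using \eqref{variance}, we see that the left-hand side is $\sigma^2\E[L]$. Thus
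\[\E[L]\leq\frac{mM_0+2m^2}{\sigma^2}\leq\ell,\]
and $\tau$ is a.s.\ finite. Wald's identity for $\tau=T_{N_\tau}=\tilde T_{\tilde N_\tau}$ now gives
\[2\E[\tau]=r(a)+r(\tilde a)+m\E[L].\]
Since $r(a)+r(\tilde a)=2r(\tilde a)-M_0\leq(2m-M_0)m^2/\sigma^2$, the right-hand side is at most $4m^3/\sigma^2$.
\end{proof}

Because these bounds do not depend on the initial ages, they yield exponential moments, by the classical argument of Khas'minskii \cite{Kha59}.

\begin{Lemm}\label{expo}
For $0<v<1/B$ we have $\kappa(v)\leq(1-vB)^{-1}$; hence $\gamma\geq\sigma^2/(2m^3)$. Moreover, for $0<v<\gamma$ and all initial ages,
\[\E[L\e^{v\tau}]\leq\ell\kappa(v)^2.\]
\end{Lemm}

\begin{proof}
The Markov property at time $s$ gives $\E[(\tau-s)^+]\leq B\,\prob(\tau>s)$. So, for $n\geq1$,
\[\E[\tau^{n+1}]=n(n+1)\int_0^\infty s^{n-1}\E[(\tau-s)^+]ds\leq(n+1)B\,\E[\tau^n].\]
Thus $\E[\tau^n]\leq n!B^n$, and the first claim follows by summation.

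Let $L_s$ be the number of lone intakes after time $s$. As above, $\E[L_s]\leq\ell\,\prob(\tau>s)$. By the strong Markov property at each $S_k$, on the event $\{k\leq L\}=\{\tau>S_k\}$,
\[\E[L\e^{v\tau}]\leq\kappa(v)\,\E\Big[\sum_{k\leq L}\e^{vS_k}\Big]=\kappa(v)\,\E\Big[L+\int_0^\infty v\e^{vs}L_s\,ds\Big]\leq\kappa(v)\,\ell\,\E[\e^{v\tau}].\qedhere\]
\end{proof}

\begin{Rem}\label{same}
When $a\neq\tilde a$, $\tau$ is the first time at which the ages agree, which is the time $\tau_A$ of \cite{Bou15}. Equal initial ages do not raise the supremum defining $\kappa$: in that case $\tau=T_1$ is stochastically smaller than $\Delta T$, whereas $\tau\geq\tilde T_1\sim G$ whenever $\tilde a=0$. This last inequality also shows that $\E[\e^{v\Delta T}]\leq\kappa(v)$ for $v>0$. Finally, every atom of $\Pi$ below height $\zeta(0)$ is a common intake, so $\gamma\geq\zeta(0)$ as well.
\end{Rem}

\subsection{Wasserstein estimate}
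Before $\tau$, both $X$ and $\tilde X$ lie between $0$ and
\[D=X_0+\tilde X_0+\sum_{k\leq L}U_k.\]
The marks are independent of $(L,\tau)$, so Lemma~\ref{expo} gives, for $0<v<\gamma$,
\begin{equation}\label{D}
\E[D\e^{v\tau}]\leq\kappa(v)\,\E[X_0+\tilde X_0]+\ell\kappa(v)^2\,\E[U].
\end{equation}
For $t\geq\tau$, let $\delta_t$ be the value of $|X-\tilde X|$ at the last intake in $[\tau,t]$. Common intakes leave $X-\tilde X$ unchanged, and the flow contracts it. Hence $\delta_\tau\leq D$ and $|Y_t-\tilde Y_t|\leq\delta_t$ for $t\geq\tau$. For $t<\tau$, put $\delta_t=0$.

\begin{Lemm}\label{contraction}
Let $p\in(0,1]$. Then $w_p\geq pw_1>0$ and, for $0<v<\min(\gamma,w_p)$ and $t>0$,
\[\E[\delta_t^p]\leq\frac{\kappa(v)\,\E[D^p\e^{v\tau}]}{1-\psi_p(v)}\,\e^{-vt}.\]
\end{Lemm}

\begin{proof}
We have $\psi_1(0)<1$, and $\psi_1$ is continuous near $0$ because $G$ has an exponential moment. So $w_1>0$. Jensen's inequality $\psi_p(pv)\leq\psi_1(v)^p$ gives $w_p\geq pw_1$.

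Let $\Delta_1,\Delta_2,\dots$ be the successive inter-intake times after $\tau$, and let $\vartheta_i=\theta_{L+i}$ be the elimination rate in force during the $i$th of them. The pairs $(\Delta_i,\vartheta_i)$ are i.i.d.\ with law $G\otimes H$, and independent of $(\tau,D)$. If $\tau\leq t$ and exactly $n$ intakes fall in $(\tau,t]$, then
\[\delta_t\leq D\prod_{i=1}^n\e^{-\vartheta_i\Delta_i},\qquad t<\tau+\Delta_1+\dots+\Delta_{n+1}.\]
So in all cases
\[\e^{vt}\delta_t^p\leq D^p\e^{v\tau}\sum_{n\geq0}\e^{v\Delta_{n+1}}\prod_{i=1}^n\e^{(v-p\vartheta_i)\Delta_i}.\]
The series has expectation $\E[\e^{v\Delta T}]\sum_{n\geq0}\psi_p(v)^n$, where $\psi_p(v)<1$ and $\E[\e^{v\Delta T}]\leq\kappa(v)$.
\end{proof}

\subsection{Total variation estimate}
The laws of $x+U$ and $\tilde x+U$ are at total variation distance $\eta(|x-\tilde x|)$. We apply this to the last intake before $t$.

\begin{Lemm}\label{TV}
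For all $t>0$, $\ \|\mu_0P_t-\tilde\mu_0P_t\|_{TV}\leq\prob(\tau>t)+\E[\eta(\delta_t)]$.
\end{Lemm}

\begin{proof}
The events $E_k=\{\tau\leq S_k\leq t<S_{k+1}\}$, $k\geq1$, partition $\{\tau\leq t\}$. On $E_k$, we have $\delta_t=|X_{S_k-}-\tilde X_{S_k-}|$ and
\[Y_t=\Phi(X_{S_k-}+U_k),\qquad\tilde Y_t=\Phi(\tilde X_{S_k-}+U_k),\qquad\text{where }\Phi(x)=\big(x\e^{-\theta_k(t-S_k)},\theta_k,t-S_k\big).\]
The variable $U_k$ is independent of $(E_k,S_k,\theta_k,X_{S_k-},\tilde X_{S_k-})$. Integrating over $U_k$ first, we get for every Borel set $\Gamma$
\[\big|\prob(Y_t\in\Gamma,\,E_k)-\prob(\tilde Y_t\in\Gamma,\,E_k)\big|\leq\E[\eta(\delta_t)\mathbf 1_{E_k}].\]
Sum over $k$. The remaining event $\{\tau>t\}$ contributes at most its probability.
\end{proof}

\begin{Lemm}\label{holder}
There is $K>0$ such that $\eta(x)\leq Kx^h$ for all $x\geq0$. Under (H4a), $h$ is the H\"older exponent of $\eta$. Under (H4b), $h=h_0(1-1/q)$, where $h_0$ is the H\"older exponent of $f$.
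\end{Lemm}

\begin{proof}
Under (H4a), use $\eta(0)=0$ and $\eta\leq1$. Under (H4b), note that $f$ and $f(\cdot+x)$ have the same integral over $\R$, that $f$ vanishes on $(-\infty,0)$, and that $u^qf(u)$ is bounded. So there is a constant $c$ such that, for all $x,R>0$,
\[\eta(x)=\int_0^\infty\big(f(u)-f(u+x)\big)^+du\leq cRx^{h_0}+cR^{1-q}.\]
Take $R=x^{-h_0/q}$.
\end{proof}

The exponent obtained under (H4b) is slightly larger than the value $h_0(1-1/(q-1))$ of \cite{Bou15}.

\section{Main results}\label{results}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds on $\gamma$ and $w_p$ are in Lemmas~\ref{expo} and \ref{contraction}.

(i) By Lemmas~\ref{TV} and \ref{holder}, Markov's inequality, and Lemma~\ref{contraction} with $p=h$,
\[\|\mu_0P_t-\tilde\mu_0P_t\|_{TV}\leq\kappa(v)\left(1+\frac{K\,\E[D^h\e^{v\tau}]}{1-\psi_h(v)}\right)\e^{-vt}.\]
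The constant is finite by \eqref{D}, since $D^h\leq1+D$.

(ii) For $t<\tau$, we have
\[|Y_t-\tilde Y_t|\leq D':=|Y_0|+|\tilde Y_0|+\tau+\sum_{k\leq L}(U_k+\theta_k).\]
As in \eqref{D}, $\E[D'\e^{v\tau}]$ is finite; the term $\E[\tau\e^{v\tau}]$ is finite because $v<\gamma$. For $t\geq\tau$, we have $|Y_t-\tilde Y_t|\leq\delta_t$. Lemma~\ref{contraction} with $p=1$ then gives
\[\E|Y_t-\tilde Y_t|\leq\left(\E[D'\e^{v\tau}]+\frac{\kappa(v)\,\E[D\e^{v\tau}]}{1-\psi_1(v)}\right)\e^{-vt}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{original}]
Take $C_2=C_3=C_4=1$, and write the right-hand side of \eqref{origTV} as $1-\prod_{i=1}^4(1-x_i)$. Then $x_2,x_3,x_4\in(0,1)$. If $x_1\geq1$, this quantity is at least $1$ and there is nothing to prove. Otherwise, define $v$ by $1/v=1/v_1+1/v_3+1/v_4$. A maximum dominates a weighted geometric mean, so
\[1-\prod_{i=1}^4(1-x_i)\geq\max(x_1,x_3,x_4)\geq x_1^{v/v_1}x_3^{v/v_3}x_4^{v/v_4}=C_1^{v/v_1}\e^{-vt}.\]
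Since $v<\min(\gamma,w_h)$, Theorem~\ref{main}\,(i) gives \eqref{origTV} for all $C_1$ large enough, independently of $\alpha$, $\beta$ and $t$.

In the same way, with $1/v=1/v_1+1/v_2$, the right-hand side of \eqref{origW} is at least $C_1^{v/v_1}\e^{-vt}$. Here $v<\min(\gamma,w_1)$, so Theorem~\ref{main}\,(ii) gives \eqref{origW} for all $C_1$ large enough.
\end{proof}

\subsection{Exponential and gamma inter-intake times}\label{examples}
The two examples below are not needed for the proofs.

Suppose first that $G$ is exponential with parameter $\lambda$, so that $\gamma=\lambda$. Put $Q=\lambda/(\lambda+\Theta)$ and $\rho=1-\E[\e^{-\Theta\Delta T}]=1-\E[Q]$. Then
\[\psi_1(\lambda\rho)=\E\left[\frac Q{1-\rho Q}\right]<\frac{\E[Q]}{1-\rho}=1,\]
so $w_1\geq\lambda\rho$. The total variation therefore decays at every rate below $\lambda\rho h$. The separate argument for this case in \cite[Section~3.2]{Bou15} gives $\lambda\rho h/(1+h)$.

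Suppose now that $G$ is the gamma law with shape $k\geq5$ and rate $\lambda$, for which $\sigma^2/m^3=\lambda/k^2$. The number $z=\lambda(1-\e^{2\pi i/k})$ satisfies $0<\operatorname{Re}z<\lambda$ and $\E[\e^{z\Delta T}]=1$. The function $\varphi(a)=\E[\e^{z(\Delta T-a)}\mid\Delta T>a]$ is bounded, $\varphi(0)=1$, and differentiation gives $\mathcal L\varphi=-z\varphi$. So $\varphi$ is not constant, and $\E[\varphi(A_t)]=\e^{-zt}\E[\varphi(A_0)]$. Consequently no rate in total variation, valid for all initial ages, can exceed
\[\operatorname{Re}z=\lambda\left(1-\cos\frac{2\pi}k\right)\leq2\pi^2\frac{\sigma^2}{m^3}.\]
Along this family, the bound $\gamma\geq\sigma^2/(2m^3)$ is thus optimal up to a numerical factor.

\begin{thebibliography}{BCGMZ13}
\bibitem[BCF15]{BCF15} J.-B. Bardet, A. Christen and J. Fontbona. Quantitative exponential bounds for the renewal theorem with spread-out distributions. arXiv:1504.06184, 2015.

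\bibitem[BCGMZ13]{BCGMZ13} J.-B. Bardet, A. Christen, A. Guillin, F. Malrieu and P.-A. Zitt. Total variation estimates for the TCP process. \emph{Electron. J. Probab.} 18, 2013.

\bibitem[BCT08]{BCT08} P. Bertail, S. Cl\'emen\c{c}on and J. Tressou. A storage model with random release rate for modeling exposure to food contaminants. \emph{Math. Biosci. Eng.} 5:35--60, 2008.

\bibitem[Bou15]{Bou15} F. Bouguet. Quantitative speeds of convergence for exposure to food contaminants. \emph{ESAIM Probab. Stat.} 19:482--501, 2015. Numbering refers to arXiv:1310.3948, version dated June 11, 2014.

\bibitem[DM19]{DM19} D. J. Daley and M. Miyazawa. A martingale view of Blackwell's renewal theorem and its extensions to a general counting process. \emph{J. Appl. Probab.} 56, 2019. arXiv:1712.06278.

\bibitem[Kha59]{Kha59} R. Z. Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4:309--318, 1959.

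\bibitem[Lin86]{Lin86} T. Lindvall. On coupling of renewal processes with use of failure rates. \emph{Stochastic Process. Appl.} 22:1--15, 1986.

\bibitem[LRS01]{LRS01} M. Luby, D. Randall and A. Sinclair. Markov chain algorithms for planar lattice structures. \emph{SIAM J. Comput.} 31:167--192, 2001.

\bibitem[MS10]{MS10} N. Madras and D. Sezer. Quantitative bounds for Markov chain convergence: Wasserstein and total variation distances. \emph{Bernoulli} 16:882--908, 2010.

\bibitem[RR02]{RR02} G. O. Roberts and J. S. Rosenthal. One-shot coupling for certain stochastic recursive sequences. \emph{Stochastic Process. Appl.} 99:195--208, 2002.

\bibitem[Wry14]{Wry14} T. F. Wrycza. Variance in age at death equals average squared remaining life expectancy at death. \emph{Demographic Research} 30:1405--1412, 2014.
\end{thebibliography}
\end{document}
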